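\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{{\bf Optimal sampling and minimax covariance estimation for spatial data in the Fourier domain}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the covariance function of a stationary Gaussian random field on $\Rd$ can be estimated from $n$ observations of one realization, when the locations may be chosen freely, at random or sequentially. The minimax integrated squared error has the order familiar from kernel density estimation with $n$ independent draws. It depends on the decay of the covariance and not on the roughness of the field. In particular, covariances of finite range that are H\"older continuous of any positive order can be estimated at the parametric rate $1/n$, in every dimension, with or without a nugget effect. The rate is attained by one design, which superimposes uniform samples of all dyadic intensities, and a non-negative definite estimator defined in the Fourier domain. The lower bound comes from a Fisher information inequality valid for every sequential design. Regular grids lose a power of $n$. If there is a nugget or the field is rough, so do the random designs of increasing and mixed domain asymptotics, whatever the size of the domain.

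{\it Keywords and phrases:} Alias-free sampling, Fisher information, irregularly spaced locations, minimax rates, spatial design, spectral density.
\end{abstract}

\section{Introduction}

Spatial data are often recorded at scattered locations, and several methods recover the second order structure of a stationary random field from such data. Hall and Patil (1994) and Hall, Fisher and Hoffmann (1994) smooth the products of pairs of observations. Matsuda and Yajima (2009), Bandyopadhyay, Lahiri and Nordman (2015) and Subba Rao (2018) start from the transform
\begin{equation}\label{eq:dft}
J_n(\omega)=\frac{\lambda^{d/2}}{n}\sum_{j=1}^{n}Y_j\exp(is_j'\omega),
\end{equation}
where $Y_j$ is observed at $s_j$ and the locations are drawn independently from a cube of side $\lambda$. Subba Rao (2018) obtains the sampling properties of weighted sums of $|J_n|^2$ over an unbounded range of frequencies, and builds from them a non-negative definite estimator of the covariance. An unbounded range is possible because random sampling is free of aliasing, as shown by Shapiro and Silverman (1960), Beutler (1970) and Masry (1978).

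Freedom from aliasing makes the covariance identifiable. It does not say how well the whole covariance function can be estimated from $n$ observations, or where these should be taken. We answer both questions. Suppose that the covariance $c$ is H\"older continuous of some positive order and that $\int_{|t|>R}c(t)^2dt\le A(R)$. Our main result is that
\begin{equation}\label{eq:main}
\inf_{\rm designs}\ \inf_{\widehat c}\ \sup_{c}\ \Ex\int_{\Rd}\{\widehat c(t)-c(t)\}^2dt\ \asymp\ \inf_{R\ge1}\Big\{A(R)+\frac{R^d}{n}\Big\}.
\end{equation}
The right hand side is the classical bias and variance bound for a kernel density estimator with bandwidth $1/R$, applied to $n$ independent draws from the spectral density $f$. The H\"older exponent does not enter the rate and no logarithm is lost. For covariances of finite range the rate is $1/n$, although the class is infinite dimensional and contains arbitrarily rough fields as the exponent decreases.

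The mechanism can be seen in the variance of a smoothed periodogram. With sampling intensity $\rho=n/\lambda^d$, this variance is of order
\begin{equation}\label{eq:heur}
\frac{R^d}{n}\,\rho\,\{f(\omega)+\rho^{-1}\}^2
\end{equation}
(Masry, 1978). A sparse sample has a high noise floor $\rho^{-1}$, while a dense one covers too little of the field. The best compromise is $\rho=1/f(\omega)$. It gives a multiple of $R^df(\omega)/n$, which is the variance of a kernel density estimator and is integrable over all frequencies. No single intensity achieves this, since $f(\omega)$ varies with $\omega$ and is unknown. We therefore sample at all dyadic intensities and let the data choose one at each frequency. Conversely, we prove that $n$ observations with noise variance $\tau^2$, however they are placed, carry no more Fisher information than a Poisson sample with intensity $nf/\tau^2$.

The rule $\rho=1/f(\omega)$ for a single frequency is not new. It is used in the planning of galaxy surveys (Kaiser, 1986; Feldman, Kaiser and Peacock, 1994), and Srivastava and Sengupta (2010) consider this optimization for Poisson sampling but regard it as impracticable. Sampling at several scales goes back to Youden and Mehlich (1937), and the value of close pairs for parametric covariance estimation is documented by Zhu and Stein (2005) and Diggle and Lophaven (2006). The closest results on rates that we know are those of Srivastava and Sengupta (2010), who compare particular estimators under regular and Poisson sampling, and the minimax theory of Kartsioukas, Stoev and Hsing (2023). Both concern the error at a given frequency, where the noise floor in (\ref{eq:heur}) affects only the constant. Geoga and Beckman (2025) reduce leakage below a chosen maximal frequency by quadrature weights. Eldar, Li, Musco and Musco (2020) bound the number of entries of independent vectors needed to estimate a Toeplitz matrix in operator norm. None of these determines the risk over all frequencies and all designs.

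The paper is arranged as follows. Section \ref{sec:assum} gives the assumptions, the design and the estimator. Section \ref{sec:summary} states the minimax rates, and Section \ref{sec:freq} the two inequalities behind them. In Section \ref{sec:single} we return to the sampling scheme in (\ref{eq:dft}) and to grids, and show how much they lose. All proofs are in Appendix \ref{app}.

\section{Assumptions and estimators}\label{sec:assum}

\subsection{Assumptions and notation}

\begin{assumption}[Observations]\label{as:field}
$\{Z(s);s\in\Rd\}$ is a measurable, centred, stationary Gaussian random field with covariance $c(t)=\int e^{i\omega't}f(\omega)d\omega$. We observe $Y_i=Z(s_i)+\tau\varepsilon_i$ for $1\le i\le n$, where $0\le\tau\le1$ and the $\varepsilon_i$ are independent standard normal variables, independent of $Z$.
\end{assumption}

The estimators below do not use $\tau$, and the lower bounds hold when $\tau$ is known. The noise-free case $\tau=0$ is included unless we say otherwise.

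\begin{assumption}[The class $\cF$]\label{as:class}
Let $\alpha>0$, and let $A:[0,\infty)\to[0,\infty)$ be non-increasing, with $A(1)>0$ and $A(R)=O(R^{-2\beta})$ for some $\beta>0$. The spectral density belongs to the class $\cF$ defined by
\[
\int f\le1,\qquad \int_{|\omega|>x}f\le x^{-\alpha}\quad(x\ge1),\qquad \int_{|t|>R}c^2\le A(R)\quad(R\ge0).
\]
\end{assumption}

Up to a rescaling of the data, the second condition follows from $c(0)-c(t)=O(|t|^\alpha)$, and it holds with $\alpha=2\nu$ for a Mat\'ern field of smoothness $\nu$. We do not assume isotropy, boundedness of $f$, or a pointwise envelope for $f$.

A \emph{design} $\cD$ is a measurable rule $s_i=S_i(U,Y_1,\dots,Y_{i-1})\in\Rd$, where $U$ is an auxiliary randomization independent of the field and the noise. Its minimax risk is
\[
\cR(\cD)=\inf_{\widehat c}\sup_{f\in\cF}\Ex\|\widehat c-c\|_2^2 ,
\]
where the expectation includes the randomness of the locations. Since $\|c\|_2^2=(2\pi)^d\|f\|_2^2$, this is also the risk for estimating $f$. Rates are expressed through
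\[
\varrho_p(x)=\inf_{R\ge1}\{A(R)+(R^dx)^p\},\qquad \eta=\frac{\alpha}{\alpha+d},\qquad \gamma=\frac{1+\eta}{2}.
\]

We write $\|\cdot\|_p$ for norms of functions, $\|X\|_{(p)}=(\Ex|X|^p)^{1/p}$, and $G_R(x)=R^dG(Rx)$. The constants in $\lesssim$ and $\asymp$ may depend on $d$, $\alpha$, $A$ and the kernels below, and on $\tau$ in statements that require $\tau>0$. Throughout, $n$ is large enough. The symbol $\zeta_n$ denotes a sequence, free of $f$, $\omega$ and $R$, that decays faster than every power of $n$.

Fix $N>d+\alpha$ and put $\Psi(x)=(1+|x|)^{-N}$, so that
\begin{equation}\label{eq:peetre}
(1+|y|)^{-N}\Psi(x)\le\Psi(x+y)\le(1+|y|)^N\Psi(x).
\end{equation}
We use two real even kernels $K^0$ and $K^+$, with lag windows $\chi(t)=\int K(x)e^{ix't}dx$ denoted by $\chi^0$ and $\chi^+$.
\begin{itemize}
\item[(i)] $\chi^0$ is a flat-top window (Politis and Romano, 1995). It is smooth, takes values in $[0,1]$, equals one for $|t|\le1$ and vanishes for $|t|\ge2$.
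\item[(ii)] $K^+$ is a probability density with $K^+\asymp\Psi$, and $\chi^+(t)=0$ for $|t|\ge1$. To obtain it, convolve $\Psi$ with the squared Fourier transform of a smooth, real, even function supported in $|t|\le1/2$, normalize, and use (\ref{eq:peetre}).
\end{itemize}
Finally, $w\ge0$ is a smooth taper supported in $[-1/4,1/4]^d$ with $\int w=1$.

\subsection{The Fourier statistic at one intensity}

For locations drawn uniformly from $[-\lambda/2,\lambda/2]^d$ and $K\in\{K^0,K^+\}$, define
\begin{equation}\label{eq:Q}
Q(K;\omega)=\frac{\lambda^d}{(2\pi)^dn(n-1)}\sum_{i\ne l}w\Big(\frac{s_i}{\lambda}\Big)Y_iY_l\,\chi\Big(\frac{s_i-s_l}{R}\Big)\cos\{\omega'(s_i-s_l)\}.
\end{equation}
Let $J_n^w$ be (\ref{eq:dft}) with $Y_j$ replaced by $w(s_j/\lambda)Y_j$. Up to a constant, $Q$ is the real part of $\int K_R(\xi-\omega)J_n^w(\xi)\overline{J_n(\xi)}d\xi$ with its diagonal terms removed. It is thus a tapered form of the bias corrected statistic of Subba Rao (2018). We need the following version of (\ref{eq:heur}), which covers all moments.

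\begin{lemma}\label{lem:mom}
Suppose Assumptions \ref{as:field} and \ref{as:class} hold, the locations are independent and uniform on $[-\lambda/2,\lambda/2]^d$, $\rho=n/\lambda^d\ge1$ and $1\le R\le\lambda/8$. Put $V=(\lambda/R)^d$ and $M^2=(\Psi^2)_R*f^2$. Then $\Ex Q(K;\omega)=K_R*f(\omega)$, and uniformly in $\omega\in\Rd$ and $p\ge2$,
\[
\|Q(K;\omega)-K_R*f(\omega)\|_{(p)}\lesssim p^3\,V^{-1/2}\{M(\omega)+\rho^{-1}\}.
\]
\end{lemma}
{\bf PROOF} See Section \ref{app:mom}. \hfill$\Box$

\subsection{A nested design and a non-negative definite estimator}\label{sec:est}

For $0\le j\le\log_2n$, let
\[
n_j=\Big\lfloor\frac{n}{2(j+1)^2}\Big\rfloor,\qquad \lambda_j^d=2^{-j}n_j .
\]
The \emph{nested design} draws $n_j$ locations independently and uniformly from $[-\lambda_j/2,\lambda_j/2]^d$ for each $j$. We call this sample layer $j$; its intensity is $2^j$. The design uses at most $n$ locations, is not sequential, and depends only on $n$ and $d$.

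Fix $\kappa>0$ and choose $R$ with $1\le R^d\le n^{1-\kappa}$. Let $Q_j$ be the statistic (\ref{eq:Q}) computed from layer $j$, and put $V_j=(\lambda_j/R)^d$. Let $L$ be the largest $j$ with $V_j\ge(\log n)^7$. At each frequency we select
\[
\widehat\jmath(\omega)=\min\{0\le j\le L:\ Q_j(K^+;\omega)\ge2^{-j}\},
\]
with $\min\emptyset=\infty$. This is the sparsest layer in which the estimated spectrum reaches the noise floor. The estimators are
\[
\widehat f(\omega)=\max\{Q_{\widehat\jmath(\omega)}(K^0;\omega),0\},\qquad \widehat c(t)=\int e^{i\omega't}\widehat f(\omega)d\omega,
\]
where we set $\widehat f(\omega)=0$ if $\widehat\jmath(\omega)=\infty$ or $|\omega|>n^{1/\alpha}$. As $\widehat f$ is even, non-negative and integrable, $\widehat c$ is a valid covariance function. The classes $\cF$ increase as $\alpha$ decreases, so any positive lower bound for $\alpha$ is enough to construct the estimator.

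\section{A summary of the minimax rates}\label{sec:summary}

\begin{theorem}[Minimax rate over all designs]\label{th:main}
Suppose Assumptions \ref{as:field} and \ref{as:class} hold. Then, uniformly in $0\le\tau\le1$,
\[
\inf_{\cD}\cR(\cD)\asymp\varrho_1(1/n).
\]
The upper bound is attained by the nested design and $\widehat c$, with any $R\ge1$ for which $A(R)+R^d/n\le2\varrho_1(1/n)$.
\end{theorem}
{\bf PROOF} See Sections \ref{app:upper} and \ref{app:lower}. \hfill$\Box$

\begin{example}
The following rates hold for every $\alpha>0$ and every $d$.
\begin{itemize}
\item[(i)] \underline{Finite range.} If $A(R_0)=0$ for some $R_0$, the rate is $1/n$. Such classes contain the spherical and Wendland covariances.
\item[(ii)] \underline{Exponential decay.} If $A(R)=a_1e^{-a_2R}$, the rate is $(\log n)^d/n$. Such classes contain the Mat\'ern covariances.
\item[(iii)] \underline{Polynomial decay.} If $A(R)=(1+R)^{-2\beta}$, the rate is $n^{-2\beta/(2\beta+d)}$. For $\beta\le d/2$ this includes fields with long memory.
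\end{itemize}
\end{example}

The correspondence with density estimation extends to the $L_1$ loss. In density estimation the $L_1$ rate depends on the tail of the density, through $\int\min\{f,(f/n)^{1/2}\}$. The same dependence appears here.

\begin{theorem}[Total variation and uniform error]\label{th:L1}
Suppose Assumptions \ref{as:field} and \ref{as:class} hold with $A(R_0)=0$, and take $R=R_0$.
\begin{itemize}
\item[(i)] Under the nested design, uniformly over $\cF$,
\[
\Ex\sup_{t\in\Rd}|\widehat c(t)-c(t)|\le\Ex\|\widehat f-f\|_1\lesssim
\begin{cases}n^{-1/2},&\alpha>d,\\ n^{-\eta}(\log n)^5,&\alpha\le d.\end{cases}
\]
\item[(ii)] If $\tau>0$, then every design and every estimator $\widetilde f$ satisfy
$\sup_{f\in\cF}\Ex\|\widetilde f-f\|_1\gtrsim n^{-\min(1/2,\eta)}$.
\end{itemize}
\end{theorem}
{\bf PROOF} See Sections \ref{app:upper} and \ref{app:lower}. \hfill$\Box$

\section{Sampling properties frequency by frequency}\label{sec:freq}

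\subsection{The information in an arbitrary design}

Let $\varphi$ be a bounded, real, even function. For a given design, let $I(\varphi)$ be the Fisher information about $\theta$ at $\theta=0$ in the model with spectral density $(1+\theta\varphi)f$.

\begin{theorem}[Information inequality]\label{th:info}
Suppose Assumption \ref{as:field} holds and $f>0$. For every design and all bounded, real, even functions $\varphi,\varphi_1,\dots,\varphi_q$,
\[
{\rm(i)}\ \ I(\varphi)\le\frac{n}{\tau^2}\int\varphi^2f\quad\text{if }\tau>0,
\qquad
{\rm(ii)}\ \ \sum_{k=1}^qI(\varphi_k)\le n\sup_\omega\sum_{k=1}^q\varphi_k(\omega)^2 .
\]
\end{theorem}
{\bf PROOF} See Section \ref{app:info}. \hfill$\Box$

\vspace{2mm}
The right hand side of (i) is exactly the information in a Poisson process on the frequency space with intensity $nf/\tau^2$. Taking $\varphi=g$ shows that the Cram\'er--Rao bound for the spectral mean $\int gf$ is at least $\tau^2n^{-1}\int g^2f$ under every design. For a kernel of bandwidth $1/R$ centred at $\omega$, this is of order $\tau^2R^df(\omega)/n$.

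The sequential case needs an argument of its own. All observations come from one realization, so a design can seek out locations where the current predictor is unusually sensitive to $\theta$. The proof shows that this sensitivity is used up when it is exploited.

\subsection{The mean squared error at one frequency}

Define the smoothed spectrum, the local level and the local bias by
\[
f_R=K^0_R*f,\qquad m=K^+_R*f,\qquad D^2=(\Psi^2)_R*(f-f_R)^2 .
\]
Put $\ell_*=2^{1-L}$, and let
\[
B(x)=\begin{cases}x^2,&0\le x\le\ell_*,\\[1mm] \dfrac{R^d}{n}\,x\,\{x+\log^2(2+1/x)\},&x>\ell_*.\end{cases}
\]

\begin{theorem}\label{th:point}
Suppose Assumptions \ref{as:field} and \ref{as:class} hold, the nested design is used and $1\le R^d\le n^{1-\kappa}$. Then $\ell_*\lesssim R^d(\log n)^9/n$, and for all $|\omega|\le n^{1/\alpha}$,
\[
\Ex\{\widehat f(\omega)-f(\omega)\}^2\lesssim B(m(\omega))+\{f(\omega)-f_R(\omega)\}^2+D(\omega)^2+\zeta_n .
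\]
\end{theorem}
{\bf PROOF} See Section \ref{app:upper}. \hfill$\Box$

\vspace{2mm}
Thus, wherever $\ell_*<m(\omega)\le1$, the variance term is $R^dm(\omega)/n$ times the factor $\log^2(2+1/m(\omega))$. One design achieves this for all spectra and all such frequencies at once. The factor depends on the level of the spectrum and not on $n$, which is why no logarithm appears in Theorem \ref{th:main}.

\section{Designs with a single intensity}\label{sec:single}

We now consider the sampling scheme used in the literature on (\ref{eq:dft}). The following theorem covers fixed, mixed and pure increasing domains together.

\begin{theorem}\label{th:single}
Suppose Assumptions \ref{as:field} and \ref{as:class} hold. Let $\cD$ draw the locations independently from the density $\lambda^{-d}h(\cdot/\lambda)$, where $\lambda\ge1$ and $h$ is a fixed bounded density on $[-1/2,1/2]^d$.
\begin{itemize}
\item[(i)] Suppose either that $\tau>0$, and put $\varsigma=1$, or that $\tau=0$ and $\alpha<d$, and put $\varsigma=\max(1,n/\lambda^d)^{-2\alpha/d}$. Then, with a constant depending also on $\sup h$,
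\[
\cR(\cD)\gtrsim\min\{1,\ \varrho_1(\lambda^{-d})+\varrho_\gamma(\varsigma\lambda^d/n^2)\}.
\]
\item[(ii)] If $h$ is uniform and $\lambda^d\le n$, then for every $0\le\tau\le1$,
\[
\cR(\cD)\lesssim\min\{1,\ \varrho_1(\lambda^{-d})+(\log n)^7\varrho_\gamma(\lambda^d/n^2)\}.
\]
This is attained by a thresholded, non-negative version of (\ref{eq:Q}).
\end{itemize}
\end{theorem}
{\bf PROOF} See Sections \ref{app:lower} and \ref{app:single}. \hfill$\Box$

\vspace{2mm}
For uniform locations with a nugget, this gives the minimax rate up to a logarithmic factor whenever $\lambda^d\le n$. With finite range and $\lambda^d=n$ the rate is $n^{-\gamma}$, up to the same factor. Note that $\gamma>1/2$ for every $d$ and $\alpha$. Non-negative definiteness, which is usually imposed only to make an estimator valid, therefore removes the curse of dimensionality: a non-negative integrable spectrum can be large only on a small set.

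\begin{theorem}\label{th:grid}
Suppose Assumptions \ref{as:field} and \ref{as:class} hold, and let $\cD$ be a cubic grid of $n$ points with spacing $\Delta$. Then
\[
\cR(\cD)\gtrsim\min\{1,\ \varrho_1(n^{-1}\Delta^{-d})+\Delta^{2\alpha}\}.
\]
\end{theorem}
{\bf PROOF} See Section \ref{app:lower}. \hfill$\Box$

\vspace{2mm}
To compare the designs, take $A(R)=(1+R)^{-2\beta}$, so that $\varrho_p(x)\asymp x^{1/\{1/p+d/(2\beta)\}}$ for $x\le1$. Finite range corresponds to $\beta=\infty$. Minimizing the lower bounds over $\Delta$ or $\lambda$ gives
\[
n^{-1/\{1+d/(2\beta)+x\}},
\]
with $x$ as in the table. The last column refers to finite range, $d=2$ and $\alpha=1$, which is the roughness of the spherical covariance.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Design & $x$ & Example\\ \hline
Grid, best spacing & $d/(2\alpha)$ & $n^{-1/2}$\\
Single intensity, best $\lambda$, $\tau>0$ & $d/(4\alpha+2d)$ & $n^{-4/5}$\\
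Single intensity, best $\lambda$, $\tau=0$, $\alpha<d$ & $d^2/\{(2\alpha+d)(2\alpha+2d)\}$ & $n^{-6/7}$\\
Nested design & $0$ & $n^{-1}$\\ \hline
\end{tabular}
\end{center}

The second row is attained up to a logarithmic factor and the last row up to a constant. The loss in the first three rows is due to the design, since the bounds apply to every estimator.

\begin{remark}[Scope]
The results concern Gaussian fields. The comparison with independent sampling is made through Fisher information and rates; we do not claim equivalence in the sense of Le Cam. The bandwidth, though not the design, is chosen using $A$. Theorem \ref{th:single}(i) leaves open noise-free fields with $\alpha\ge d$. The constants and the powers of $\log n$ have not been tuned for finite samples.
\end{remark}

\appendix
\section{Appendix}\label{app}

\subsection{Proof of Lemma \ref{lem:mom}}\label{app:mom}

We use three standard facts, valid for $p\ge2$ with absolute constants.
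\begin{itemize}
\item[(F1)] An element $X$ of the second Wiener chaos satisfies $\|X\|_{(p)}\lesssim p\|X\|_{(2)}$ (Janson, 1997, Chapter 5).
\item[(F2)] If $(X_i)$ are independent and $(X_i^*)$ is an independent copy, then $\|\sum_{i\ne l}H(X_i,X_l)\|_{(p)}\lesssim\|\sum_{i\ne l}H(X_i,X_l^*)\|_{(p)}$ (de la Pe\~na and Gin\'e, 1999, Theorem 3.1.1).
\item[(F3)] For independent $X_i$ and independent random signs $r_i$, we have $\|\sum(X_i-\Ex X_i)\|_{(p)}\le2\|\sum r_iX_i\|_{(p)}$, and $\|\sum r_ia_i\|_{(p)}\lesssim(p\sum|a_i|^2)^{1/2}$ for constants $a_i$. In particular $\|\sum_{i\le n}(X_i-\Ex X_i)\|_{(p)}\lesssim(pn)^{1/2}\|X_1\|_{(p)}$ for identically distributed $X_i$.
\end{itemize}

Put $q(s,t)=w(s/\lambda)\chi((s-t)/R)e^{-i\omega'(s-t)}$. Since $2R\le\lambda/4$, $q$ vanishes unless both arguments lie in the sampling cube. Let $X_i=(s_i,\varepsilon_i)$ and $H(X_i,X_l)=\lambda^dY_iY_lq(s_i,s_l)$. Then $(2\pi)^dQ$ is the real part of $\{n(n-1)\}^{-1}\sum_{i\ne l}H(X_i,X_l)$. Given $Z$, this is a U-statistic in the independent variables $X_i$. Its Hoeffding decomposition is $T_0+T_1+T_2$, where
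\[
T_0=\lambda^{-d}\iint q(s,t)Z(s)Z(t)\,ds\,dt,\qquad
T_1=\frac1n\sum_i\{Y_iG(s_i)-2T_0\},
\]
$G(s)=\int\{q(s,t)+q(t,s)\}Z(t)dt$, and $T_2$ is the degenerate part. Since $\int w=1$,
\[
\Ex T_0=\int c(u)\chi(u/R)e^{-i\omega'u}du=(2\pi)^dK_R*f(\omega),
\]
which gives the mean.

\emph{The term $T_0$.} Let $\check w(y)=\int w(x)e^{iy'x}dx$ and $g(\xi)=(2\pi)^dK_R(\xi+\omega)$. We have
\begin{equation}\label{eq:transfer}
\int q(s,t)e^{i\xi't}dt=w(s/\lambda)e^{i\xi's}g(\xi).
\end{equation}
The Gaussian product formula therefore gives
\begin{align*}
\Ex|T_0-\Ex T_0|^2&=\iint|\check w(\lambda(\xi_1+\xi_2))|^2\{g(\xi_2)^2+g(\xi_1)g(\xi_2)\}f(\xi_1)f(\xi_2)\,d\xi_1d\xi_2\\
&\le\iint|\check w(\lambda(\xi_1+\xi_2))|^2g(\xi_2)^2\{f(\xi_1)^2+f(\xi_2)^2\}\,d\xi_1d\xi_2 .
\end{align*}
The function $\check w$ decays rapidly, $|K|\lesssim\Psi$ and $R\le\lambda$. By (\ref{eq:peetre}) and the evenness of $f$, the last integral is at most a constant times
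\[
\lambda^{-d}\int\Psi_R(\xi-\omega)^2f(\xi)^2d\xi=M^2/V .
\]
Hence $\|T_0-\Ex T_0\|_{(p)}\lesssim pMV^{-1/2}$ by (F1).

\emph{The term $T_1$.} Writing $w$ as a Fourier integral and using (\ref{eq:peetre}),
\[
\Big|\int q(t,s)e^{i\xi't}dt\Big|\le\int|\check w(y)|\,|K_R(\xi-\omega-y/\lambda)|\,dy\lesssim\Psi_R(\xi-\omega).
\]
With (\ref{eq:transfer}) and the Cauchy--Schwarz inequality, this gives
\[
\Ex|G(s)|^2\lesssim\int\Psi_R(\xi-\omega)^2f(\xi)d\xi\lesssim R^dM .
\]
Given $s_1$, both $Y_1$ and $G(s_1)$ are Gaussian, so $\|Y_1G(s_1)\|_{(p)}\lesssim p(R^dM)^{1/2}$. Apply (F3) conditionally on $Z$. As $R^d/n=1/(\rho V)$, we obtain
\[
\|T_1\|_{(p)}\lesssim p^{3/2}\{M/(\rho V)\}^{1/2}\le p^{3/2}V^{-1/2}(M+\rho^{-1}).
\]

\emph{The term $T_2$.} Conditionally on $Z$, apply (F2), and then (F3) in each of the two arguments. This gives
\[
\|T_2\|_{(p)}\lesssim\frac{p}{n^2}\Big\|\sum_{i\ne l}|H(X_i,X_l^*)|^2\Big\|_{(p/2)}^{1/2}.
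\]
Let $P$ be the number of pairs $(i,l)$ with $|s_i-s_l^*|\le2R$. Given all the locations, the product of two observations has $(p)$-norm $O(p)$. By Minkowski's inequality,
\[
\Big\|\sum_{i\ne l}|H(X_i,X_l^*)|^2\Big\|_{(p/2)}\lesssim\lambda^{2d}p^2\|P\|_{(p/2)} .
\]
Cover the sampling cube by $O(V)$ cubes of side $2R$. Then $P$ is at most a sum of $O(V)$ products of two binomial counts with means $O(\rho R^d)$. Each count has $(p)$-norm $O(\rho R^d+p)=O(p\rho R^d)$, because $\rho R^d\ge1$. Hence $\|P\|_{(p/2)}\lesssim V(p\rho R^d)^2$, and $\|T_2\|_{(p)}\lesssim p^3\rho^{-1}V^{-1/2}$. \hfill$\Box$

\vspace{2mm}
Put $\sigma_0=V^{-1/2}(M+\rho^{-1})$. Markov's inequality, with $p$ a small multiple of $(x/\sigma_0)^{1/3}$, gives
\[
\Pb(|Q-\Ex Q|\ge x)\le C\exp\{-(x/\sigma_0)^{1/3}/C\}.
\]
In particular,
\begin{equation}\label{eq:tail}
\Pb(|Q-\Ex Q|\ge x)\le\zeta_n\qquad\text{whenever }x\gtrsim\sigma_0(\log n)^{7/2}.
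\end{equation}

\subsection{Upper bounds for the nested design}\label{app:upper}

\begin{lemma}\label{lem:m}
For $f\in\cF$ and $R\ge1$ the following hold.
\begin{itemize}
\item[(i)] $|f_R|\lesssim m$ and $M\lesssim m+D$.
\item[(ii)] $\|m\|_2+\|M\|_2\lesssim1$ and $\|f-f_R\|_2^2+\|D\|_2^2\lesssim A(R)$.
\item[(iii)] $\int\min(m,x)\lesssim x^\eta$ for all $x>0$. In particular, $\{m>x\}$ has measure $O(x^{\eta-1})$.
\item[(iv)] $\int_{|\omega|>n^{1/\alpha}}f^2\lesssim A(R)+R^d/n$.
\end{itemize}
\end{lemma}
{\bf PROOF} The first part of (i) follows from $|K^0|\lesssim K^+$. Next, $M\le D+\{(\Psi^2)_R*f_R^2\}^{1/2}$. By (\ref{eq:peetre}), $(K^0)^2*\Psi^2\lesssim\Psi^2$. Minkowski's integral inequality now gives $\{(\Psi^2)_R*f_R^2\}^{1/2}\lesssim\Psi_R*f\lesssim m$.

Part (ii) follows from Young's inequality and Plancherel's identity, since $\|c\|_2^2\le A(0)$ and $\chi^0=1$ on the unit ball.

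For $y\ge1$ we have
\[
\int_{|\omega|>y}m\le\int_{|\omega|>y/2}(f+K_R^+)\lesssim y^{-\alpha}.
\]
So $\int\min(m,x)\lesssim xy^d+y^{-\alpha}$, and $y=x^{-1/(\alpha+d)}$ gives (iii) for $x\le1$. For $x>1$ use $\int m\le1$. Finally, $m\lesssim R^d$ and $f^2\lesssim m^2+(f-f_R)^2$, which gives (iv). \hfill$\Box$

\vspace{3mm}
{\bf PROOF of Theorem \ref{th:point}} Put $\ell_j=2^{-j}$. From the definitions,
\begin{equation}\label{eq:Vj}
V_{j+1}\le V_j/2,\qquad V_j^{-1}\lesssim(j+1)^22^jR^d/n .
\end{equation}
Moreover $L+1\le\log_2n$ and $V_{L+1}<(\log n)^7$, which gives the bound on $\ell_*$. Lemma \ref{lem:mom} applies to each layer $j\le L$, with $\rho^{-1}=\ell_j$. We do not need any independence between layers.

Fix $\omega$ and put $u=\max(m,D)$, so that $M\lesssim u$. Let $\widetilde f=Q_{\widehat\jmath}(K^0;\omega)$, with $\widetilde f=0$ if $\widehat\jmath=\infty$. Since $f\ge0$, we have $|\widehat f-f|\le|\widetilde f-f_R|+|f_R-f|$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:mom} with $p=4$,
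\begin{equation}\label{eq:split}
\Ex(\widetilde f-f_R)^2\lesssim\sum_{j=0}^L\frac{(u+\ell_j)^2}{V_j}\Pb(\widehat\jmath=j)^{1/2}+m^2\Pb(\widehat\jmath=\infty).
\end{equation}

If $\ell_j>2u$, the event $\widehat\jmath=j$ requires $Q_j(K^+;\omega)-m\ge\ell_j/2$. Since $V_j\ge(\log n)^7$, this has probability at most $\zeta_n$ by (\ref{eq:tail}). All such $j$ together contribute $\zeta_n$ to (\ref{eq:split}).

By (\ref{eq:Vj}), the remaining terms sum to $O(u^2)$. This proves the theorem when $D\ge m$ or $m\le\ell_*$.

Suppose now that $u=m>\ell_*$. Let $j_*$ be the least $j\ge0$ with $\ell_j\le m/2$, so that $j_*\le L$. The event $\widehat\jmath>j_*$ requires $Q_{j_*}(K^+;\omega)<m/2$, and has probability at most $\zeta_n$ by (\ref{eq:tail}). Hence the terms with $j>j_*$ and the last term of (\ref{eq:split}) contribute $m^2\zeta_n\lesssim B(m)$. The terms with $j\le j_*$ and $\ell_j\le2m$ contribute
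\[
O(m^2/V_{j_*})=O\{m^2(j_*+1)^22^{j_*}R^d/n\}.
\]
Either $j_*=0$ or $2^{j_*}<4/m$, and in both cases this is $O(B(m))$. \hfill$\Box$

\vspace{3mm}
{\bf PROOF of the upper bound in Theorem \ref{th:main}} We have $\varrho_1(1/n)\lesssim n^{-2\beta/(2\beta+d)}$, so the stated choice of $R$ satisfies $R^d\le n^{1-\kappa}$ with $\kappa=\beta/(2\beta+d)$. Split $\{m\le1\}$ into the sets $\{2^{-j-1}<m\le2^{-j}\}$. Lemma \ref{lem:m}(iii) gives
\[
\int m\log^2(2+1/m)\lesssim1+\sum_{j\ge0}(j+1)^22^{-j\eta}\lesssim1,
\qquad
\int_{m\le\ell_*}m^2\lesssim\ell_*^{1+\eta}\lesssim\frac{R^d}{n}.
\]
Thus $\int B(m)\lesssim R^d/n$. Integrate Theorem \ref{th:point} over $|\omega|\le n^{1/\alpha}$ and use Lemma \ref{lem:m}(ii) and (iv). We obtain $\Ex\|\widehat f-f\|_2^2\lesssim A(R)+R^d/n$. \hfill$\Box$

\vspace{3mm}
{\bf PROOF of Theorem \ref{th:L1}(i)} Here $f_R=f$ and $D=0$. The frequencies $|\omega|>n^{1/\alpha}$ carry mass at most $1/n$. By Theorem \ref{th:point} and the same dyadic splitting,
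\[
\Ex\|\widehat f-f\|_1\lesssim\frac1n+\int B(m)^{1/2}\lesssim\ell_*^\eta+n^{-1/2}\sum_{j=0}^L(j+1)2^{j(1/2-\eta)} .
\]
If $\alpha>d$, then $\eta>1/2$ and this is $O(n^{-1/2})$. Otherwise use $\ell_*\lesssim(\log n)^9/n$ and $2^L\le n$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:info}}\label{app:info}

We condition on $U$. If $\tau=0$, a repeated location returns a value already seen, so we may assume that the locations are distinct. The covariance matrix $\Sigma=[c(s_i-s_l)]+\tau^2{\rm Id}$ is then invertible, because $f>0$.

Let $\mathcal G_i$ be generated by $Y_1,\dots,Y_i$. The location $s_i$ is $\mathcal G_{i-1}$-measurable. Given $\mathcal G_{i-1}$, the variable $Y_i$ is therefore normal, with the kriging mean and variance at the realized locations. So the likelihood is the $N(0,\Sigma)$ density at those locations. If $\Sigma=\Gamma\Gamma'$ is the Cholesky factorization and $z=\Gamma^{-1}Y$, then $z_i$ is standard normal and independent of $\mathcal G_{i-1}$.

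Let $\mathcal H_0$ be the real Hilbert space of functions in $L_2(f)$ with $g(-\omega)=\overline{g(\omega)}$, and put $\mathcal H=\mathcal H_0\oplus\mathbb R^n$. With $e_i$ the $i$th unit vector, the vectors $v_i=(e^{i\omega's_i},\tau e_i)$ have Gram matrix $\Sigma$. Their Gram--Schmidt orthonormalization is $u_i=\sum_{l\le i}(\Gamma^{-1})_{il}v_l$, and $u_i$ is $\mathcal G_{i-1}$-measurable. Let $\Phi$ act as multiplication by $\varphi$ on $\mathcal H_0$ and as zero on $\mathbb R^n$. The derivative of $\Sigma$ in $\theta$ is $[\langle\Phi v_i,v_l\rangle]$, so the score is
\[
\frac12\sum_{i,l}\langle\Phi u_i,u_l\rangle(z_iz_l-\delta_{il}).
\]

Let $P_i$ be the projection onto the orthogonal complement of $u_1,\dots,u_i$, and define
\[
x_i=P_i\Phi\sum_{l\le i}z_lu_l,\qquad x_0=0 .
\]
The score equals
\[
\sum_i\Big\{\tfrac12\langle\Phi u_i,u_i\rangle(z_i^2-1)+z_i\langle u_i,x_{i-1}\rangle\Big\}.
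\]
The summands are martingale differences, so
\begin{equation}\label{eq:I}
I(\varphi)=\sum_i\Ex\Big\{\tfrac12\langle\Phi u_i,u_i\rangle^2+\langle u_i,x_{i-1}\rangle^2\Big\}.
\end{equation}
Now $x_i=P_ix_{i-1}+z_iP_i\Phi u_i$, and $x_{i-1}$ is orthogonal to $u_1,\dots,u_{i-1}$. Hence
\[
\Ex(\|x_i\|^2\mid\mathcal G_{i-1})=\|x_{i-1}\|^2-\langle u_i,x_{i-1}\rangle^2+\|P_i\Phi u_i\|^2 .
\]
All terms are integrable, since $\|x_i\|\le|z|\sup|\varphi|$. Summing over $i$ and discarding $\Ex\|x_n\|^2\ge0$ gives
\[
\sum_i\Ex\langle u_i,x_{i-1}\rangle^2\le\sum_i\Ex\|P_i\Phi u_i\|^2 .
\]
Also $\langle\Phi u_i,u_i\rangle^2+\|P_i\Phi u_i\|^2\le\|\Phi u_i\|^2$. Substitution in (\ref{eq:I}) yields
\[
I(\varphi)\le\Ex\sum_{i=1}^n\|\Phi u_i\|^2 .
\]
Part (ii) follows because $\|u_i\|=1$. For (i), note that $\sum_i\|\Phi u_i\|^2=\tr(\Sigma^{-1}G)$, where $G=[\langle\Phi v_i,\Phi v_l\rangle]$. The matrix $G$ is non-negative definite with trace $n\int\varphi^2f$, and $\Sigma\succeq\tau^2{\rm Id}$. \hfill$\Box$

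\subsection{Lower bounds}\label{app:lower}

All the lower bounds, apart from the aliasing term in Theorem \ref{th:grid}, use one family of spectral densities.

\vspace{2mm}
\emph{Step 1: the family.} For a small constant $a_0>0$, let
\[
f_0(\omega)=a_0\sum_{j\ge0}2^{-j(d+\alpha)}K^+(2^{-j}\omega),\qquad c_0(t)=a_0\sum_{j\ge0}2^{-j\alpha}\chi^+(2^jt).
\]
Since $N>d+\alpha$, we have $f_0\asymp a_0(1+|\omega|)^{-d-\alpha}$. Also $c_0(t)=0$ for $|t|\ge1$.

Take a non-zero, smooth, real, even function $g$ supported in $1/2\le|t|\le1$. Choose $b$ so large that $G(t)=\sum_{l\in\mathbb Z^d}g(t+2\pi l/b)^2$ is positive everywhere. Let $\psi$ have Fourier transform proportional to $g/G^{1/2}$, with $\|\psi\|_2=1$. Then $\psi$ is a real, even Schwartz function, and its translates by $b\mathbb Z^d$ are orthonormal; this is the usual orthonormalization of wavelet theory (Meyer, 1992).

For $R,W\ge1$, put $\cI=\{1,\dots,\lceil RW\rceil\}^d$ and
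\[
h_k(\omega)=\psi(R\omega-bk)+\psi(R\omega+bk),\qquad f_\theta=f_0+\delta\sum_{k\in\cI}\theta_kh_k,\qquad\theta\in[-1,1]^{\cI}.
\]
The $h_k$ are orthogonal, with $\|h_k\|_2^2=2R^{-d}$. Their transforms $\check h_k(t)=\int h_k(\omega)e^{i\omega't}d\omega$ are supported in $R/2\le|t|\le R$. The centres $\pm bk/R$ lie within distance $O(W)$ of the origin, so for every $N'$,
\begin{equation}\label{eq:bumps}
\sum_k|h_k(\omega)|\le C_{N'}(1+|\omega|/W)^{-N'} .
\end{equation}
In particular $\sum_k|h_k|/f_0\lesssim W^{d+\alpha}\Psi(\omega/W)$. Suppose that, for a sufficiently small constant $a_1$,
\begin{equation}\label{eq:adm}
\delta^2\le a_1\min\{W^{-2d-2\alpha},A(R)W^{-d}\}.
\end{equation}
Then $f_0/2\le f_\theta\le3f_0/2$. For small $a_0$ this gives the first two conditions of Assumption \ref{as:class}, and $\|c_\theta\|_2^2\le A(1)$. On $|t|\ge1$ the covariance $c_\theta$ has squared norm $O(\delta^2W^d)$, which is at most $A(R)$, and it vanishes for $|t|\ge R$. Hence $f_\theta\in\cF$. The functions $\varphi_k=\delta h_k/f_\theta$ satisfy
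\begin{equation}\label{eq:phi}
\sum_k\varphi_k^2\lesssim\delta^2W^{2d+2\alpha}\Psi(\omega/W),\qquad
\int f_\theta\sum_k\varphi_k^2\lesssim\delta^2W^{2d+\alpha}.
\end{equation}

\emph{Step 2: reduction to Fisher information.} Let $I_k(\theta)$ be the information about $\theta_k$, and put $\bar I=\sup_\theta|\cI|^{-1}\sum_kI_k(\theta)$. We use van Trees' argument (Gill and Levit, 1995). Give $\theta$ the prior density $\Pi(\theta)=\prod_k\cos^2(\pi\theta_k/2)$, which has information $\pi^2$ in each coordinate. For each value of the data, the likelihood $p_\theta$ is smooth in $\theta$. For any estimator $\widehat\theta_k\in[-1,1]$, integration by parts gives
\[
\Ex\{(\widehat\theta_k-\theta_k)\,\partial_k\log(\Pi p_\theta)\}=1 .
\]
By the Cauchy--Schwarz inequality, $\Ex(\widehat\theta_k-\theta_k)^2\ge(2\pi^2+2\Ex I_k)^{-1}$. Convexity then gives $\sum_k\Ex(\widehat\theta_k-\theta_k)^2\gtrsim|\cI|/(1+\bar I)$.

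Given an estimator $\widetilde f$, let $\widehat\theta_k$ be $\langle\widetilde f-f_0,h_k\rangle/(\delta\|h_k\|_2^2)$, truncated to $[-1,1]$. By Bessel's inequality and (\ref{eq:bumps}) respectively,
\[
\|\widetilde f-f_\theta\|_2^2\gtrsim\frac{\delta^2}{R^d}\sum_k(\widehat\theta_k-\theta_k)^2,\qquad
\|\widetilde f-f_\theta\|_1\gtrsim\frac{\delta}{R^d}\sum_k|\widehat\theta_k-\theta_k| .
\]
Since $|\widehat\theta_k-\theta_k|\le2$, we conclude that
\begin{equation}\label{eq:vt}
\bar I\lesssim1\quad\Longrightarrow\quad\cR(\cD)\gtrsim\delta^2W^d\quad\text{and}\quad\sup_{\cF}\Ex\|\widetilde f-f\|_1\gtrsim\delta W^d .
\end{equation}

We also need the elementary bound
\begin{equation}\label{eq:supmin}
\sup_{R\ge1}\min\{1,A(R),(R^dx)^p\}\gtrsim\min\{1,\varrho_p(x)\}.
\end{equation}
If $x^p>A(1)$, take $R=1$. Otherwise let $R_*=\sup\{R\ge1:A(R)\ge(R^dx)^p\}$. The left hand side is then at least $\min\{1,(R_*^dx)^p\}$, while the choice $R=2R_*$ gives $\varrho_p(x)\le2(2^dR_*^dx)^p$.

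\vspace{2mm}
\emph{Step 3: arbitrary designs.} Take $W=1$. Theorem \ref{th:info}(ii) and (\ref{eq:phi}) give $\bar I\lesssim n\delta^2/R^d$. With $\delta^2=a_1\min\{1,A(R),R^d/n\}$, (\ref{eq:vt}) and (\ref{eq:supmin}) prove the lower bound in Theorem \ref{th:main}. The case $R=1$ also gives the bound $n^{-1/2}$ in Theorem \ref{th:L1}(ii).

For $\tau>0$, Theorem \ref{th:info}(i) and (\ref{eq:phi}) give $\bar I\lesssim n\delta^2W^{d+\alpha}/R^d$. Take $R=1$, $W^{d+\alpha}=n$ and $\delta$ a small multiple of $1/n$. Then (\ref{eq:vt}) gives the bound $n^{-\eta}$, which completes Theorem \ref{th:L1}(ii).

\vspace{2mm}
\emph{Step 4: designs confined to a cube.} Suppose the locations are not chosen sequentially and lie in a cube of side $\lambda$. Then, with the Hilbert--Schmidt norm,
\begin{equation}\label{eq:HS}
I_k=\tfrac12\Ex\|\Sigma^{-1/2}(\partial_k\Sigma)\Sigma^{-1/2}\|_{HS}^2 .
\end{equation}
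Take $W=1$ and $\Lambda=\lambda+R$. As $c_\theta$ vanishes for $|t|\ge R$, the Poisson summation formula gives
\[
c_\theta(t)=(2\pi/\Lambda)^d\sum_{l\in\mathbb Z^d}f_\theta(\omega_l)e^{i\omega_l't},\qquad\omega_l=2\pi l/\Lambda,\quad t\in[-\lambda,\lambda]^d .
\]
Hence $\Sigma=TT^*+\tau^2{\rm Id}$ and $\partial_k\Sigma=T\,\diag\{\varphi_k(\omega_l)\}\,T^*$, where $T_{jl}=\{(2\pi/\Lambda)^df_\theta(\omega_l)\}^{1/2}e^{i\omega_l's_j}$. The operator $\Sigma^{-1/2}T$ is a contraction, so by (\ref{eq:phi}),
\[
\sum_kI_k\le\tfrac12\sum_l\sum_k\varphi_k(\omega_l)^2\lesssim\delta^2\Lambda^d .
\]
Thus $\bar I\lesssim\delta^2(1+\lambda^d/R^d)$. Taking $\delta^2=a_1\min\{1,A(R),R^d/\lambda^d\}$ gives
\[
\cR(\cD)\gtrsim\min\{1,\varrho_1(\lambda^{-d})\}.
\]
This is the first term in Theorem \ref{th:single}(i) and, with $\lambda^d=n\Delta^d$, in Theorem \ref{th:grid}.

\vspace{2mm}
\emph{Step 5: independent locations.} Let $q_i=\min\{1,\min_{l\ne i}|s_i-s_l|\}$. The matrix $[\chi^+(2^j(s_i-s_l))]$ is non-negative definite, and its $i$th row is $e_i'$ whenever $q_i\ge2^{-j}$. It therefore dominates the diagonal matrix with entries $1\{q_i\ge2^{-j}\}$. Summing over $j$ and using $f_\theta\ge f_0/2$, we get
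\[
\Sigma\succeq C^{-1}\diag(\tau^2+q_i^\alpha).
\]
Since $\check h_k(0)=0$, (\ref{eq:HS}) gives
\[
I_k\lesssim\delta^2n^2\,\Ex\frac{\check h_k(s_1-s_2)^2}{(\tau^2+q_1^\alpha)(\tau^2+q_2^\alpha)} .
\]
Only $|s_1-s_2|\ge1/2$ contributes. We claim that for such $s_1,s_2$ the reciprocal of the denominator has conditional expectation $O(1/\varsigma)$.

This is clear if $\tau>0$. If $\tau=0$ and $\alpha<d$, put $\bar\rho=\max(1,n/\lambda^d)$ and $r=\bar\rho^{-1/d}/8$. For $i=1,2$,
\[
q_i^{-\alpha}\le r^{-\alpha}+\sum_{l\ge3}|s_i-s_l|^{-\alpha}1\{|s_i-s_l|\le r\}.
\]
Each sum has conditional mean $O(\bar\rho r^{d-\alpha})=O(\bar\rho^{\alpha/d})$. The two balls are disjoint, so the product of the sums involves only distinct, hence independent, locations. The claim follows.

The density of $s_1-s_2$ is $O(\lambda^{-d})$ and $\|\check h_k\|_2^2\asymp R^{-d}$. Therefore
\[
\bar I\lesssim\delta^2/\sigma^2,\qquad\text{where }\sigma^2=\varsigma R^d\lambda^d/n^2 .
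\]
Take $W=\max\{1,\sigma^{-1/(d+\alpha)}\}$ and equality in (\ref{eq:adm}). Then $\delta\lesssim\sigma$, and (\ref{eq:vt}) gives $\cR(\cD)\gtrsim\min\{1,A(R),\sigma^{2\gamma}\}$. By (\ref{eq:supmin}), this completes Theorem \ref{th:single}(i).

\vspace{2mm}
\emph{Step 6: aliasing on a grid.} Put $\Delta_1=\min(1,\Delta)$. For a small constant $a_2$, consider
\[
c_1(t)=a_2\Delta_1^\alpha\chi^+(t),\qquad c_2(t)=c_1(t)\cos(2\pi t_1/\Delta_1).
\]
Both spectral densities have mass $a_2\Delta_1^\alpha$. For $x>4\pi/\Delta_1$, their mass outside $|\omega|\le x$ is $O(a_2x^{-\alpha})$. Both covariances vanish for $|t|\ge1$, so both spectra belong to $\cF$.

The two covariances agree on $\Delta\mathbb Z^d$, so they give the same distribution of the data. The integral $\int(\chi^+)^2\{1-\cos(yt_1)\}^2dt$ is positive and continuous in $y\ge2\pi$, and has a positive limit as $y\to\infty$. Hence $\cR(\cD)\ge\|c_1-c_2\|_2^2/4\gtrsim\Delta_1^{2\alpha}$, which completes Theorem \ref{th:grid}. \hfill$\Box$

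\subsection{Proof of Theorem \ref{th:single}(ii)}\label{app:single}

Let $1\le R\le\lambda/8$, $\sigma=\rho^{-1}V^{-1/2}$ and $\ell=\sigma(\log n)^{7/2}$, so that $\sigma^2=R^d\lambda^d/n^2\le1$. Following the idea of hard thresholding (Donoho and Johnstone, 1994), put
\[
\widetilde f(\omega)=Q(K^0;\omega)\,1\{Q(K^+;\omega)\ge\ell\}.
\]
The estimator is $\max(\widetilde f,0)$ for $|\omega|\le n^{1/\alpha}$ and zero elsewhere. By Lemma \ref{lem:mom}, both statistics fluctuate on the scale $\sigma_0=MV^{-1/2}+\sigma$. We claim that
\begin{equation}\label{eq:thr}
\Ex(\widetilde f-f_R)^2\lesssim M^2/V+\min(m,\ell)^2+\zeta_n .
\end{equation}

The event $Q(K^+;\omega)<\ell$ contributes $O(m^2)$ times its probability. This is $O(\min(m,\ell)^2)$ if $m<2\ell$. If $m\ge2\ell$, Chebyshev's inequality shows that it is $O(\sigma_0^2)$, and $\sigma\le\min(m,\ell)$.

The complementary event contributes $O(\sigma_0^2)$. This is within the bound (\ref{eq:thr}) if $m\ge\ell/2$ or $MV^{-1/2}\ge\sigma$. In the remaining case $\sigma_0\le2\sigma$, and the event requires $Q(K^+;\omega)-m\ge\ell/2$. By (\ref{eq:tail}) and the Cauchy--Schwarz inequality, it then contributes $\zeta_n$. This proves (\ref{eq:thr}).

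By Lemma \ref{lem:m}(iii), $\int\min(m,\ell)^2\lesssim\ell^{1+\eta}=\ell^{2\gamma}$. Integrating (\ref{eq:thr}) and using parts (ii) and (iv) of that lemma, the risk is at most a constant times
\[
A(R)+R^d/\lambda^d+(\log n)^7(R^d\lambda^d/n^2)^\gamma .
\]
Let $R_1$ and $R_2$ attain $\varrho_1(\lambda^{-d})$ and $\varrho_\gamma(\lambda^d/n^2)$ within a factor of two, and take $R=\min(R_1,R_2)$. If $R\le\lambda/8$, the last display gives the stated rate. If $R>\lambda/8$, then $\varrho_1(\lambda^{-d})\gtrsim1$. In that case, and whenever the minimum in the theorem equals one, the zero estimator suffices, since its risk is at most $A(0)$. \hfill$\Box$

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bandyopadhyay, S., Lahiri, S. N. and Nordman, D. J. (2015). A frequency domain empirical likelihood method for irregularly spaced spatial data. \emph{Ann. Statist.} 43, 519--545.

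Beutler, F. J. (1970). Alias-free randomly timed sampling of stochastic processes. \emph{IEEE Trans. Inform. Theory} 16, 147--152.

de la Pe\~na, V. H. and Gin\'e, E. (1999). \emph{Decoupling: From Dependence to Independence}. Springer.

Diggle, P. and Lophaven, S. (2006). Bayesian geostatistical design. \emph{Scand. J. Statist.} 33, 53--64.

Donoho, D. L. and Johnstone, I. M. (1994). Ideal spatial adaptation by wavelet shrinkage. \emph{Biometrika} 81, 425--455.

Eldar, Y. C., Li, J., Musco, C. and Musco, C. (2020). Sample efficient Toeplitz covariance estimation. \emph{Proc. ACM--SIAM Symposium on Discrete Algorithms}. arXiv:1905.05643.

Feldman, H. A., Kaiser, N. and Peacock, J. A. (1994). Power-spectrum analysis of three-dimensional redshift surveys. \emph{Astrophys. J.} 426, 23--37.

Geoga, C. J. and Beckman, P. G. (2025). Fast nonparametric spectral density estimation from irregularly sampled data. arXiv:2503.00492.

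Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79.

Hall, P., Fisher, N. I. and Hoffmann, B. (1994). On the nonparametric estimation of covariance functions. \emph{Ann. Statist.} 22, 2115--2134.

Hall, P. and Patil, P. (1994). Properties of nonparametric estimators of autocovariance for stationary random fields. \emph{Probab. Theory Related Fields} 99, 399--424.

Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

Kaiser, N. (1986). A sparse-sampling strategy for the estimation of large-scale clustering from redshift surveys. \emph{Mon. Not. R. Astron. Soc.} 219, 785--790.

Kartsioukas, R., Stoev, S. and Hsing, T. (2023). Spectral density estimation of function-valued spatial processes. arXiv:2302.02247.

Masry, E. (1978). Poisson sampling and spectral estimation of continuous-time processes. \emph{IEEE Trans. Inform. Theory} 24, 173--183.

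Matsuda, Y. and Yajima, Y. (2009). Fourier analysis of irregularly spaced data on $\Rd$. \emph{J. R. Stat. Soc. B} 71, 191--217.

Meyer, Y. (1992). \emph{Wavelets and Operators}. Cambridge University Press.

Politis, D. N. and Romano, J. P. (1995). Bias-corrected nonparametric spectral estimation. \emph{J. Time Series Anal.} 16, 67--103.

Shapiro, H. S. and Silverman, R. A. (1960). Alias-free sampling of random noise. \emph{J. Soc. Indust. Appl. Math.} 8, 225--248.

Srivastava, R. and Sengupta, D. (2010). Consistent estimation of non-bandlimited spectral density from uniformly spaced samples. \emph{IEEE Trans. Inform. Theory} 56. arXiv:0906.5045.

Subba Rao, S. (2018). Statistical inference for spatial statistics defined in the Fourier domain. \emph{Ann. Statist.} 46, 469--499. arXiv:1405.5240.

Youden, W. J. and Mehlich, A. (1937). Selection of efficient methods for soil sampling. \emph{Contrib. Boyce Thompson Inst.} 9, 59--70.

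Zhu, Z. and Stein, M. L. (2005). Spatial sampling design for parameter estimation of the covariance function. \emph{J. Statist. Plann. Inference} 134, 583--603.
\endgroup

\end{document}
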